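# Ground state triply heavy baryon production from the complete leading-order QCD fragmentation amplitude

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the order-$\alpha_s^4$ fragmentation functions of a heavy quark into all ground state triply heavy baryons from the full gauge-invariant set of diagrams. For arbitrary masses, spin and helicity, they are convergent integrals of an explicit rational function, with no diquark form factor and no transverse-momentum parameter. The limit $z\to1$ is obtained in closed form. The functions for $\Omega_{bcc}$ and $\Omega_{bbc}$ vanish as $(1-z)^3$. For $\Omega_{ccc}$ and $\Omega_{bbb}$ this term cancels, and we calculate the coefficient of $(1-z)^5$ for each helicity. For $b\to\Omega_{bbc}$ at leading power in $m_c/m_b$, the whole $z$ dependence reduces to a single integral of elementary functions. It lies below the two-step diquark result at every $z$.

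## I. Introduction

Baryons made of three heavy quarks are the simplest baryons whose production can be calculated in QCD. Creating the quarks is a short-distance process, and at lowest order in their relative velocity the binding enters only through the wave function at the origin [1]. At large transverse momentum the production is governed by fragmentation functions. For quarkonium and $B_c$ these have long been known [2].

For triply heavy baryons they have so far been modeled. Saleev used a quark-diquark picture [3]. Gomshi Nobary and Sepahvand obtained analytic spin-1/2 and spin-3/2 functions in that picture, with adjustable form factors and a fixed transverse momentum [4]. Radiative corrections and evolution have since been added, and the most recent set, OMG3Q1.1, still starts from a scalar diquark and a tuned transverse momentum [5]. A three-quark calculation with a subset of the diagrams was given in [6].

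Chen and Wu pointed out that neither a pointlike diquark nor that subset gives the leading order of QCD, which requires seven diagrams in an axial gauge [7]. They and others computed particular cross sections numerically [7–9]. To our knowledge the leading-order fragmentation functions themselves have not been derived. We derive them here, using the fact that in the baryon rest frame all the diagrams collapse to a short expression in Pauli matrices.

Section II gives the kinematics, color factors and currents. Section III specifies the baryon states. In section IV we obtain the fragmentation functions and their closed-form limits. Section V contains checks and a comparison with the diquark model.

## II. Heavy quark currents

The lowest-order process is
$$Q_1^*(K)\to \Omega(Q_1Q_2Q_3)+\overline Q_2(k_2)+\overline Q_3(k_3).$$
In the baryon rest frame the bound quarks have momenta $p_c=(m_c,\mathbf 0)$, $c=1,2,3$, and $M=m_1+m_2+m_3$. Throughout, $(i,j)$ stands for $(2,3)$ or $(3,2)$.

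The momentum fraction is $z=M/(n\cdot K)$, where $n=(1,\mathbf n)$ is lightlike. Let $\kappa_i=n\cdot k_i$, and let $\mathbf x_i$ be the part of $\mathbf k_i$ transverse to $\mathbf n$. Then
$$\lambda\equiv\kappa_2+\kappa_3=M(1-z)/z .$$
We write $q_i=p_i+k_i=E_i(1,\mathbf a_i)$ and $q=q_2+q_3=E(1,\mathbf b)$. Since $q_i^2=2m_iE_i$,
$$\mathbf d_i\equiv E_i(\mathbf a_i-\mathbf n)=\mathbf x_i-\ell_i\mathbf n,\qquad \ell_i=m_i+\kappa_i,\qquad E_i=\frac{\mathbf d_i^2}{2\kappa_i}. \tag{1}$$
We also set $\mathbf d=\mathbf d_2+\mathbf d_3=E(\mathbf b-\mathbf n)$ and $\ell=\ell_2+\ell_3$.

One type of quark denominator is $(p_c+q_i)^2-m_c^2=2(m_c+m_i)E_i$. The remaining denominators are values of $\Delta(\mu)=2(\mu+\lambda)E-\mathbf d^2$:
$$K^2-m_1^2=\Delta(M),\qquad q^2=\Delta(m_2+m_3),\qquad (p_i-q)^2-m_i^2=\Delta(m_j). \tag{2}$$
Equation (1) and the Cauchy–Schwarz inequality give
$$\mathbf d^2\le2\lambda E,\qquad \Delta(\mu)\ge2\mu E,\qquad \frac{|\mathbf d_i|}{E_i}=\sqrt{\frac{2\kappa_i}{E_i}}\le\frac{2\lambda}{m_i}. \tag{3}$$

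We use the gauge $n\cdot A=0$. In six of the seven diagrams, one quark line exchanges a gluon with each of the other two. There are three choices of this central line and two orderings of its vertices. The seventh diagram has a three-gluon vertex.

The singlet $\epsilon_{\alpha\beta\gamma}$ is an eigenvector of every $T_c\cdot T_{c'}$ with eigenvalue $-2/3$. The first six diagrams therefore share the color factor $4/9$. The seventh is proportional to $[T_1\cdot T_2,T_2\cdot T_3]$ and vanishes. Both facts were noted in [8]. As a consequence, each central line obeys the Ward identities of QED.

In the Dirac representation we take
$$\bar u(p_c)=\sqrt{2m_c}\,(\xi_c^\dagger,0),\qquad v(k_i)=\sqrt{E_i}\begin{pmatrix}\hat a_i\eta_i\\ \eta_i\end{pmatrix},\qquad \chi=\begin{pmatrix}\eta_1\\ \hat n\eta_1\end{pmatrix}. \tag{4}$$
A hat denotes contraction with the Pauli matrices of the line in question, $\hat y=\mathbf y\cdot\boldsymbol\sigma_c$. The spinor $\chi$ starts line 1 and satisfies $\sum\chi\bar\chi=\not n$. We omit $\xi_c^\dagger$ and $\eta_c$ from now on, so amplitudes are operators on three spins.

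The field of a created pair is
$$\frac{\bar u\gamma^\mu v}{q_i^2}=\frac{(\mathbf a_i\cdot\boldsymbol\sigma_i,\ \boldsymbol\sigma_i)}{\sqrt{2m_iE_i}}\simeq\frac{(0,\mathbf e_i)}{\sqrt{2m_iE_i}},\qquad \mathbf e_i=\boldsymbol\sigma_i-\mathbf a_i(\mathbf a_i\cdot\boldsymbol\sigma_i), \tag{5}$$
where $\simeq$ means equality up to a multiple of the gluon momentum. Define
$$\mathbf V_{\boldsymbol\beta}(\mathbf a)=\frac{\boldsymbol\beta-\mathbf a(\mathbf a\cdot\boldsymbol\beta)}{1-\mathbf a\cdot\boldsymbol\beta},\qquad \nu_i=\boldsymbol\sigma_i\cdot\mathbf V_{\mathbf n}(\mathbf a_i), \tag{6}$$
so that $\mathbf n\cdot\mathbf e_i=\ell_i\nu_i/E_i$.

Let $S(p)=(\not p+m)/(p^2-m^2)$. From $(\not K+m_1)\chi=(2m_1-\hat d\hat n,\ \hat d)^T$, the conserved current of line 1 is
$$\bar u\Big[\gamma^\mu S(K)-\frac{n^\mu}{n\cdot q}\Big]\chi\simeq\frac{\sqrt{2m_1}}{E}\,(0,\mathbf f),$$
$$\mathbf f=\frac{E}{\Delta(M)}\big[\boldsymbol\sigma_1-\mathbf b(\mathbf b\cdot\boldsymbol\sigma_1)\big](\mathbf d\cdot\boldsymbol\sigma_1)-\mathbf V_{\mathbf n}(\mathbf b). \tag{7}$$
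The $n^\mu$ term comes from the axial-gauge propagator.

## III. Ground state spin wave functions for triply heavy baryons

Identical quarks in an S-wave color singlet must be symmetric in spin. The projectors we need are
$$\Pi_{3/2}=\tfrac12+\tfrac16(\boldsymbol\sigma_1\cdot\boldsymbol\sigma_2+\boldsymbol\sigma_2\cdot\boldsymbol\sigma_3+\boldsymbol\sigma_1\cdot\boldsymbol\sigma_3),\qquad \Pi_{ab}=\tfrac14(3+\boldsymbol\sigma_a\cdot\boldsymbol\sigma_b). \tag{8}$$
In particular, the ground state $\Omega_{ccc}$ has spin 3/2 only. The spin-1/2 $ccc$ state of [4] is excluded by the Pauli principle.

Let $\Psi$ be the unit-normalized wave function at zero relative separations. If the baryon contains $N$ identical quarks, its amplitude is the projected quark amplitude times [7]
$$\Psi\,\Big[\frac{2M}{8m_1m_2m_3\,N!}\Big]^{1/2}. \tag{9}$$
Identical bound quarks have equal momenta, so their $N!$ assignments to the lines contribute equally. With $\bar N$ identical antiquarks, the rate therefore carries a factor $\mathcal N=N!/\bar N!$. Table I lists all cases.

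**Table I.** Ground state channels, with $Q,Q'\in\{b,c\}$ different. Subscripts are in the order $Q_1Q_2Q_3$. The last two columns are $W_2=\langle\uparrow\downarrow\uparrow|\Pi|\uparrow\downarrow\uparrow\rangle$ and $W_3=\langle\uparrow\uparrow\downarrow|\Pi|\uparrow\uparrow\downarrow\rangle$.

| Process | $J$ | $\Pi$ | $\mathcal N$ | $W_2$ | $W_3$ |
|---|---|---|---|---|---|
| $Q\to\Omega_{QQQ}$ | 3/2 | $\Pi_{3/2}$ | 3 | 1/3 | 1/3 |
| $Q\to\Omega^*_{QQ'Q'}$ | 3/2 | $\Pi_{3/2}$ | 1 | 1/3 | 1/3 |
| $Q\to\Omega_{QQ'Q'}$ | 1/2 | $\Pi_{23}-\Pi_{3/2}$ | 1 | 1/6 | 1/6 |
| $Q\to\Omega^*_{QQQ'}$ | 3/2 | $\Pi_{3/2}$ | 2 | 1/3 | 1/3 |
| $Q\to\Omega_{QQQ'}$ | 1/2 | $\Pi_{12}-\Pi_{3/2}$ | 2 | 1/6 | 2/3 |

## IV. Fragmentation functions

In our gauge the Collins–Soper definition [10] is
$$D(z)=\frac{z}{4N_c}\sum_X\delta\Big(\frac Mz-n\cdot K\Big)\sum_{\rm spin,\,color}\big|\langle\Omega X|\bar\psi(0)\chi|0\rangle\big|^2 . \tag{10}$$

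**The amplitude.** We strip off the square-root factors in (4), (5) and (7) and set $A_i=(0,\mathbf e_i)$, $A_1=(0,\mathbf f/E)$. The vertex and propagator next to a bound quark give
$$\bar u\not\! A_iS(p_c+q_i)=\frac{\hat e_i\,(-\hat a_i,\,1)}{2(m_c+m_i)},\qquad \bar u\not\! A_1S(p_i-q)=-\frac{\hat f\,(-\hat b,\,1)}{\Delta(m_j)}. \tag{11}$$

When line 1 is central, it absorbs the light-cone-gauge fields $A_i+q_i\nu_i/E_i$. The Ward identity turns its two diagrams into
$$T_1=\sum_{(i,j)}\bar u\not\! A_iS(p_1+q_i)\Big[\not\! A_jS(K)+\frac{\nu_j}{E_j}\Big]\chi+\frac{\nu_2\nu_3}{E_2E_3}.$$
Inserting (11) and $\hat a_i=\hat n+\hat d_i/E_i$, with hats on line 1, we find
$$T_1=\frac{\nu_2\nu_3}{E_2E_3}+\sum_{(i,j)}\frac{\hat e_i}{2(m_1+m_i)}\left\{\frac1{\Delta(M)}\Big[\frac{2M}{z}\hat e_j+\Big(\frac{2\ell_j\nu_j}{E_j}+\frac{\hat d_i\hat e_j}{E_i}\Big)\hat d\Big]-\frac{\nu_j\hat d_i}{E_2E_3}\right\}. \tag{12}$$

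When line $i$ is central, both of its ends are on shell, so $A_1$ and $A_j$ can be used directly. With hats on line $i$,
$$T_i=\frac{\hat e_j(\hat f\hat a_i+\hat a_j\hat f)}{2(m_2+m_3)E}-\frac{\hat f(\hat e_j\hat a_i+\hat b\hat e_j)}{\Delta(m_j)},$$
or equivalently
$$T_i=\frac{\hat e_j}{2(m_2+m_3)E}\Big[2\,\mathbf n\cdot\mathbf f+\frac{\hat f\hat d_i}{E_i}+\frac{\hat d_j\hat f}{E_j}\Big]-\frac{\hat f}{\Delta(m_j)}\Big[\frac{2\ell_j\nu_j}{E_j}+\frac{\hat e_j\hat d_i}{E_i}+\frac{\hat d\hat e_j}{E}\Big]. \tag{13}$$

Up to a phase and the unit color tensor, the full quark amplitude is $\frac49g_s^4\sqrt{2m_1}\,\mathcal A/\sqrt{4m_2m_3E_2E_3}$, where
$$\mathcal A=T_1+\frac{2m_2E_2T_2+2m_3E_3T_3}{\Delta(m_2+m_3)}. \tag{14}$$
We put this and (9) into (10), using $d^3k_i/2k_i^0=d^2x_i\,d\kappa_i/2\kappa_i$. The fragmentation function is
$$\boxed{D(z)=\frac{2\,\mathcal N\alpha_s^4\,|\Psi|^2\,Mz}{243\,\pi^2m_2^2m_3^2}\int d\Phi\ {\rm Tr}\big[\mathcal A^\dagger\,\Pi\,\mathcal A\big]} \tag{15}$$
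with
$$d\Phi=\frac{d^2x_2\,d\kappa_2}{\mathbf d_2^2}\,\frac{d^2x_3\,d\kappa_3}{\mathbf d_3^2}\,\delta(\lambda-\kappa_2-\kappa_3),\qquad \kappa_i>0 .$$
The integrand is rational and one azimuth is trivial, so four integrations remain.

To select a baryon helicity, restrict $\Pi$ to one value of the spin along $\mathbf n$. To select a quark helicity, fix $\eta_1$ and multiply by 2. Helicity is minus the spin along $\mathbf n$ for both particles, and by parity this common sign is immaterial.

By (3), together with $\|\nu_i\|\le C|\mathbf d_i|$ and $\|\mathbf f\|\le C|\mathbf d|$, we have $\|\mathcal A\|\le C(z)/\sqrt{E_2E_3}$. Moreover
$$\int\frac{d\Phi}{E_2E_3}\le\frac{2\pi^2\lambda^3}{3m_2^2m_3^2}. \tag{16}$$
Hence (15) is finite for every $0<z<1$ and needs no cutoff.

**The limit $z\to1$.** By (3), $\mathbf a_i-\mathbf n$, $\mathbf b-\mathbf n$ and $\mathbf d^2/E$ are $O(\lambda)$ uniformly over phase space. Define
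$$Z_c=\mathbf n\cdot\boldsymbol\sigma_c,\qquad \mathbf s_c=\boldsymbol\sigma_c-\mathbf nZ_c,\qquad \Sigma=\mathbf s_2\cdot\mathbf s_3,\qquad r_i=E_i/E,\qquad \omega=r_2r_3 .$$
Equation (7) gives
$$\mathbf n\cdot\mathbf f=-2+\frac{\ell}{E}+\frac{\ell}{\Delta(M)}\,(\boldsymbol\sigma_1\cdot\mathbf V_{\mathbf n}(\mathbf b))(\boldsymbol\sigma_1\cdot\mathbf d). \tag{17}$$
Only the $M/z$ term of (12) and the $\mathbf n\cdot\mathbf f$ term of (13) survive at leading order. Every other term is bounded by $C\lambda/\sqrt{E_2E_3}$. Thus $\mathcal A=A_0/E+O(\lambda/\sqrt{E_2E_3})$, where, with hats on line 1,
$$A_0=\frac{\hat s_2\hat s_3}{2(m_1+m_2)}+\frac{\hat s_3\hat s_2}{2(m_1+m_3)}-\frac{2(m_2r_2+m_3r_3)}{(m_2+m_3)^2}\,\Sigma . \tag{18}$$
For $\eta_1=\,\uparrow$ its only nonzero elements are
$$A_0|\uparrow\uparrow\downarrow\rangle=2c_2|\uparrow\downarrow\uparrow\rangle,\qquad A_0|\uparrow\downarrow\uparrow\rangle=2c_3|\uparrow\uparrow\downarrow\rangle,$$
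$$c_i=\frac1{m_1+m_i}-\frac{2(m_2r_2+m_3r_3)}{(m_2+m_3)^2}. \tag{19}$$

To relative accuracy $O(\lambda)$, we have $E_i=(m_i^2+\mathbf x_i^2)/2\kappa_i$. Therefore $\lambda=G/2E$ with $G=\sum_i(m_i^2+\mathbf x_i^2)/r_i$. Trading $\kappa_2,\kappa_3$ for $E$ and $r\equiv r_3$ gives
$$\int d\Phi\,\frac{X(r,\mathbf x_2,\mathbf x_3)}{E^{p}}=\frac1\lambda\int_0^1\frac{dr}{4\omega^2}\int d^2x_2\,d^2x_3\Big(\frac{2\lambda}{G}\Big)^{p+2}X . \tag{20}$$
We take $p=2$ and use
$$\int \frac{d^2x_2\,d^2x_3}{G^{4}}=\frac{\pi^2\omega^3}{6\,(m_2^2r_3+m_3^2r_2)^2}.$$
The remainder is controlled by (16), and the result is
$$D(z)=\frac{32\,\mathcal N\alpha_s^4|\Psi|^2M^4}{729\,m_2^2m_3^2}\,(1-z)^3\int_0^1dr\,\frac{\omega\,(W_2c_2^2+W_3c_3^2)}{(m_2^2r_3+m_3^2r_2)^2}+O\big((1-z)^4\big). \tag{21}$$
At this order the baryon has the helicity of the quark. All other helicities are $O((1-z)^5)$. For $m_2=m_3=m$, as in $b\to\Omega_{bcc}$ and $c\to\Omega_{bbc}$, the leading term is
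$$D_J(z)\simeq(2J+1)\,\frac{2\alpha_s^4|\Psi|^2M^4}{6561\,m^{10}}\Big(\frac{m_1-m}{m_1+m}\Big)^2(1-z)^3 . \tag{22}$$

By (19), the $(1-z)^3$ term vanishes if and only if all three masses are equal. In that case $T_1$ cancels against the four diagrams in $T_2$ and $T_3$, so the effect cannot be seen if both gluons are emitted from the fragmenting quark.

**Equal masses.** We set $m=1$ and expand one order further. With $\mathbf x=\mathbf x_2+\mathbf x_3$, and up to $O(\lambda^2)$,
$$\frac{2EM}{z\,\Delta(3)}=1+\frac{\mathbf x^2+4}{6E},\qquad \frac{4E}{\Delta(2)}=1+\frac{\mathbf x^2+4-G}{4E},$$
$$\mathbf e_i=\mathbf s_i+\frac{\mathbf n\nu_i-\mathbf x_iZ_i}{E_i},\qquad \mathbf n\cdot\mathbf f=-2+\frac{4-\mathbf x^2+2Z_1\,\mathbf x\cdot\boldsymbol\sigma_1}{6E}.$$
In terms that are already subleading we may use
$$\mathbf d_i=\mathbf x_i-\mathbf n,\qquad \nu_i=2Z_i-\mathbf x_i\cdot\boldsymbol\sigma_i,\qquad \mathbf f=\tfrac16\,\mathbf s_1(\mathbf d\cdot\boldsymbol\sigma_1)+\tfrac12\mathbf x-2\mathbf n .$$
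Then $\mathcal A=B/E^2+O(\lambda^2/\sqrt{E_2E_3})$, with
$$\begin{aligned}B={}&\Sigma\Big[\frac G8-\frac{\mathbf x^2}{12}+\frac{Z_1\,\mathbf x\cdot\boldsymbol\sigma_1}{12}\Big]+\frac{\nu_2\nu_3}{\omega}-\sum_{(i,j)}\Big[\frac{Z_i\,\mathbf x_i\cdot\boldsymbol\sigma_j}{2r_i}+\frac{r_i}{2r_j}\big(Z_i\nu_j-Z_j\,\mathbf x_j\cdot\boldsymbol\sigma_i\big)\Big]\\
&+\sum_{(i,j)}\Big[\frac{\hat s_i}{24}\Big(\frac{2\nu_j}{r_j}+\frac{\hat d_i\hat s_j}{r_i}\Big)\hat d-\frac{\nu_j\hat s_i\hat d_i}{4\omega}\Big]_1\\
&+\sum_{(i,j)}\frac{r_i}8\Big[\hat s_j\Big(\frac{\hat f\hat d_i}{r_i}+\frac{\hat d_j\hat f}{r_j}\Big)-2\hat f\Big(\frac{2\nu_j}{r_j}+\frac{\hat s_j\hat d_i}{r_i}+\hat d\hat s_j\Big)\Big]_i .\end{aligned} \tag{23}$$
The subscript on a bracket names the line to which its hats refer.

To project on spin 3/2, apply the same bra $\langle\uparrow|+t\langle\downarrow|$ to all three spins. Write transverse vectors as complex numbers. On a line $j$ that is not central, the replacements are
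$$\eta_j=\,\uparrow:\quad Z_j\to1,\quad \mathbf y\cdot\mathbf s_j\to ty,\quad \hat s_j\to2t\sigma^+;$$
$$\eta_j=\,\downarrow:\quad Z_j\to-t,\quad \mathbf y\cdot\mathbf s_j\to\bar y,\quad \hat s_j\to2\sigma^- .$$
For $\eta_1=\,\uparrow$ we also have
$$\hat f\to\begin{pmatrix}-2&\bar x/2-2t/3\\ 5x/6&2\end{pmatrix}.$$

The matrix element of $\omega B$ then has the form $B_0+B_1t+B_2t^2$, with no $t^3$ term. For a quark of positive helicity, the squared amplitudes for baryon helicity $\frac32,\frac12,-\frac12$ are $|B_0|^2$, $|B_1|^2/3$ and $|B_2|^2/3$.

Put $x_2=r_2x+k$, $x_3=r_3x-k$ and $\delta=r_2-r_3$. For $\eta_2\eta_3=\,\uparrow\uparrow$,
$$B_0=5-2\omega,\qquad B_1=\delta k-\frac{79-20\omega}{24}\,x,\qquad B_2=2\omega x^2-\frac{29}{12}\,\delta xk-2k^2 . \tag{24}$$
For $\downarrow\downarrow$,
$$B_0=\omega\bar x^2-\frac54\,\delta\bar x\bar k-\bar k^2,\qquad B_1=\frac{15-4\omega}{8}\,\bar x-\frac23\,\delta\bar k,\qquad B_2=\frac{19-8\omega}{6}. \tag{25}$$
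For $\uparrow\downarrow$,
$$\begin{aligned}B_0&=\frac{5-3r+2r^2}{2}\,\bar k-\frac{r(9-r+2r^2)}4\,\bar x,\\
B_1&=-\frac{39-16r+28r^2-8r^3}{12}+\frac{7\omega|x|^2-5|k|^2}{4}-\frac{(1-r)(47-10r)}{24}\,x\bar k+\frac{r(13+2r)}8\,\bar xk,\\
B_2&=\frac{(1-r)(34-15r+10r^2)}{12}\,x+\frac{15-2r+4r^2}{6}\,k .\end{aligned} \tag{26}$$
The case $\downarrow\uparrow$ follows from $2\leftrightarrow3$.

We now use (20) with $p=4$. Here $\omega G=1+u+u'$, with $u=\omega|x|^2$ and $u'=|k|^2$. After the azimuthal averages, all transverse integrals are of the form
$$\langle u^au'^b\rangle\equiv120\int_0^\infty\!\!\int_0^\infty\frac{u^au'^b\,du\,du'}{(1+u+u')^6}=a!\,b!\,(3-a-b)! \tag{27}$$
The remaining $r$ integrals are polynomial. They are listed in Table II.

**Table II.** The integrals $\int_0^1dr\,\omega\,\langle|B_a|^2\rangle$.

| $\eta_2\eta_3$ | $a=0$ | $a=1$ | $a=2$ |
|---|---|---|---|
| $\uparrow\uparrow$ | 741/35 | 86203/4320 | 1993/432 |
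| $\downarrow\downarrow$ | 19/16 | 5575/864 | 10603/1260 |
| $\uparrow\downarrow$ and $\downarrow\uparrow$, each | 8621/1680 | 180583/15120 | 2243/336 |
| Sum | 10961/336 | 760439/15120 | 398861/15120 |

The constants in (15), (20) and (27), with the factor 2 for a polarized quark, combine to $24/5$. Restoring $m$, a quark of positive helicity produces an $\Omega_{QQQ}$ of helicity $h$ according to
$$D_h(z)=C_h\,\frac{\alpha_s^4|\Psi|^2}{m^6}\,(1-z)^5+O\big((1-z)^6\big), \tag{28}$$
$$C_{3/2}=\frac{10961}{70},\qquad C_{1/2}=\frac{760439}{9450},\qquad C_{-1/2}=\frac{398861}{9450},\qquad C_{-3/2}=0 .$$
The unpolarized coefficient is their sum, $75401/270$.

**The channel $b\to\Omega_{bbc}$ for $m_c\ll m_b$.** Set $m_1=m_2=1$ and let $m_3\to0$ at fixed $z$. As the variable for the charm antiquark we use $\mathbf a_3$, which ranges over the unit ball:
$$E_3=\frac{2m_3}{1-\mathbf a_3^2},\qquad \frac{d^2x_3\,d\kappa_3}{\mathbf d_3^2}=\frac{E_3^2}{2m_3}\,d^3a_3 .$$
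Let $w=E_2-1$ be the energy of the $\bar b$ and $\boldsymbol\beta=\mathbf k_2/w$ its velocity. The $1/E_3$ terms of (12) and (13) give
$$E_3\mathcal A\to\mathcal A_{12}\ \boldsymbol\sigma_3\cdot\big[\mathbf V_{\mathbf n}(\mathbf a_3)+\mathbf V_{\boldsymbol\beta}(\mathbf a_3)\big],\qquad \mathcal A_{12}=\frac1{E_2}\Big[\nu_2-\frac{\hat e_2\hat d_2}{4}\Big]_1 . \tag{29}$$

The limit may be taken under the integral. The only denominator for which (3) is not sufficient is $\Delta(m_3)$, and it obeys
$$\Delta(m_3)\ge2wE_3(1-\boldsymbol\beta\cdot\mathbf a_3)\ge wE_3|\mathbf a_3-\mathbf a_2|^2 .$$
The bracket it divides equals $2\,\mathbf e_3\cdot\mathbf a_2+(E_3/E)(\hat a_3-\hat a_2)\hat e_3$. With $E_3=\ell_3/(1-\mathbf n\cdot\mathbf a_3)$, these estimates give
$$E_3\|\mathcal A\|\le C(z)\,E_2^{-1/2}\big[(1-\mathbf n\cdot\mathbf a_3)^{-1/2}+|\mathbf a_3-\mathbf a_2|^{-1}\big]$$
uniformly in $m_3$. The right side is square integrable with the measure $d^3a_3\,dE_2/E_2$.

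The trace over the charm spin replaces $\Pi$ by $\frac13(2J+1)\Pi_{12}$. In the limit, $E=E_2$ and $\ell=1+\lambda=(2-z)/z$. Write $\mathbf a=\mathbf a_2$ and $\mathbf V=\mathbf V_{\mathbf n}(\mathbf a)$. Using $\Pi_{12}\,\boldsymbol\sigma_1\cdot\boldsymbol\sigma_2=\Pi_{12}$, we get
$$\begin{aligned}H&\equiv E^2\,{\rm Tr}[\mathcal A_{12}^\dagger\Pi_{12}\mathcal A_{12}]\\
&=3\mathbf V^2+\frac{\mathbf d^2}{16}(3-2a^2+3a^4)-\frac{1+a^2}{2}\,\mathbf d\cdot\mathbf V+2(\mathbf a\cdot\mathbf d)(\mathbf a\cdot\mathbf V)\\
&=\frac{\lambda E(\ell^2+4\ell+12)}{2\ell^2}+\frac{2(3+\ell-\ell^2)}{\ell}-\frac{3(\ell+1)}{2E}.\end{aligned} \tag{30}$$

The charm integration requires $I(\boldsymbol\beta,\boldsymbol\beta')=\int_{|\mathbf a|<1}d^3a\ \mathbf V_{\boldsymbol\beta}\cdot\mathbf V_{\boldsymbol\beta'}$. Define $g_{2p}(c)=\int_0^1a^{2p}\,da/(1-a^2c^2)$, that is,
$$g_0=\frac{{\rm artanh}\,c}{c},\qquad g_2=\frac{g_0-1}{c^2},\qquad g_4=\frac{g_2-1/3}{c^2}.$$
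Partial fractions and one Feynman parameter give
$$\frac{I(\boldsymbol\beta,\boldsymbol\beta')}{4\pi}=(\boldsymbol\beta\cdot\boldsymbol\beta'-2)K_2+K_4+\varphi(\beta)+\varphi(\beta')-\frac7{15}. \tag{31}$$
Here $\varphi=\frac34g_0-g_2+\frac14g_4$, and $K_{2p}$ is the mean of $g_{2p}(|\mathbf c|)$ on the segment from $\boldsymbol\beta$ to $\boldsymbol\beta'$. In particular, $\varphi(1)=2/3$ and $I(\mathbf n,\mathbf n)=32\pi/15$.

On the segment write $\mathbf c^2=\rho^2+y^2$, with $\rho$ constant. Put $\tau^2=1-\rho^2$ and $L=yg_0-\tau\,{\rm artanh}(y/\tau)$. The primitives of $g_2$ and $g_4$ with respect to $y$ are
$$\frac{L}{\rho^2}\qquad\text{and}\qquad\frac{(\rho^2+2)L+\rho^2y(g_2-g_0)}{3\rho^4}.$$
For $\boldsymbol\beta'=\mathbf n$, let $x^2=\mathbf x_2^2=2\lambda E-\ell^2$. The segment has $\rho^2=x^2/(x^2+\lambda^2)$ and length $\sqrt{x^2+\lambda^2}/w$, and it ends at $y=\tau$. With the $g$'s evaluated at $\beta=\sqrt{1-1/w^2}$,
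$$K_2=\frac{(\lambda w-1)g_0-\lambda w\ln\lambda}{x^2},\qquad K_4=\Big(1+\frac{2\lambda^2}{3x^2}\Big)K_2+\frac{(\lambda w-1)(g_2-g_0)-\lambda w}{3x^2}.$$
We normalize the charm integral by its value at $\boldsymbol\beta=\mathbf n$:
$$R\equiv\frac{\int d^3a\,|\mathbf V_{\mathbf n}+\mathbf V_{\boldsymbol\beta}|^2}{4I(\mathbf n,\mathbf n)}=\frac{15}{16}\Big[2g_0-3g_2+g_4-\frac4{15}+K_4-\Big(1+\frac\lambda w\Big)K_2\Big]. \tag{32}$$
Restoring $m_b$, the leading power in $m_c/m_b$ is
$$D_J(z)=(2J+1)\,\frac{512\,\alpha_s^4|\Psi|^2}{10935\,m_b^3m_c^3}\ z\int_{\ell^2/2\lambda}^\infty\frac{dE}{E^3}\,H\,R . \tag{33}$$

## V. Results and discussion

Equations (12)–(15) give the leading-order fragmentation function for every channel in Table I. The inputs are $\alpha_s$, the quark masses and $|\Psi|^2$. The parameters $Q_S$, $Q_V$, $\kappa$ and $\langle k_T^2\rangle$ of [4] do not appear. Gluon fragmentation starts at order $\alpha_s^5$, so these functions form the complete order-$\alpha_s^4$ initial condition for evolution.

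The known meson functions provide a check. Integrating (30) gives
$$z\int_{\ell^2/2\lambda}^\infty\frac{H\,dE}{E^3}=4F(z),\qquad F(z)=\frac{z(1-z)^2(16-32z+72z^2-32z^3+5z^4)}{(2-z)^6}. \tag{34}$$
This is exactly the shape of the vector quarkonium function $32\alpha_s^2|\psi|^2F(z)/27m^3$ of [2].

The normalization can be checked against the two-step picture of Falk, Luke, Savage and Wise [11]. There the quark first forms a diquark, which then fragments like a heavy antiquark. The $b\to(bb)$ function is the quarkonium function times $3/4$ for color and $2$ for identical quarks. The heavy-quark limit of [2] gives the probability $256\alpha_s^2|\psi_c|^2/405m_c^3$ for picking up a charm quark. With $|\Psi|^2=|\psi_{bb}|^2|\psi_c|^2$, the product is
$$\frac{4096}{3645}\,\frac{\alpha_s^4|\Psi|^2}{m_b^3m_c^3}\,F(z).$$
This equals (33) summed over $J$ when $R$ is replaced by 1.

In QCD, however, $R<1$. Symmetrizing its integrand under $\mathbf a\to-\mathbf a$ shows that $I(\boldsymbol\beta,\boldsymbol\beta)$ is a series in $\beta^2$ with positive coefficients. It is therefore smaller than $I(\mathbf n,\mathbf n)$, and the triangle inequality gives $R<1$. For a $\bar b$ at rest relative to the baryon, $R=1/4$.

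Let $\bar R(z)$ be the ratio of (33) to the two-step result. As $z\to1$, $\boldsymbol\beta\to\mathbf n$ and $\bar R\to1$. As $z\to0$, $\beta\to1$ and the weight $H\,dE/E^3$ becomes uniform in $y=\lambda/2w\in(0,1)$. Then (32) gives
$$\bar R(0)=\frac{15}{16}\int_0^1dy\Big[\frac75+\frac{y\ln y}{1-y}-\frac{1-y+y\ln y}{3(1-y)^2}\Big]=\frac{41}{16}-\frac{5\pi^2}{24}\approx0.506 . \tag{35}$$
The two-step picture thus fails at leading power, even in the limit where the $bb$ pair is pointlike. The reason is that the recoiling $\bar b$ partly screens the color field that creates the charm pair.

The inequality also bounds the integral of (33). Since $\int_0^1F\,dz=1189/30-57\ln2$,
$$P_J(b\to\Omega_{bbc})<0.0233\,(2J+1)\,\frac{\alpha_s^4|\Psi|^2}{m_b^3m_c^3}. \tag{36}$$
Take the masses of [4], $m_b=4.25$ GeV and $m_c=1.25$ GeV, and $\alpha_s=0.3$. The spin-1/2 probability $5.12\times10^{-6}$ quoted there would require $|\Psi|^2>2\ {\rm GeV}^6$. The values in use are $0.0075\ {\rm GeV}^6$ for $\Omega_{bcc}$ [7] and $0.189\ {\rm GeV}^6$ for $\Omega_{bbb}$ [9]. At leading power in $m_c/m_b$, the model probability is therefore too large by at least an order of magnitude.

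Near $z=1$ all three functions of [4] vanish as $(1-z)^4$, a power that QCD gives for none of the unpolarized functions. For mixed flavors we find $(1-z)^3$ with complete helicity transfer. This parallels the counting rule for quark distributions in the nucleon [12], and (21) supplies its coefficient. For $\Omega_{ccc}$ and $\Omega_{bbb}$ we find $(1-z)^5$, and by (28) about 56% of these baryons have helicity $\pm3/2$ in the limit. A scalar diquark cannot produce such states. The limits $z\to1$ and $m_c/m_b\to0$ do not commute, so the $(1-z)^2$ behavior of (33) should be used only for $1-z\gg m_c/m_b$.

All of these results hold at lowest order in $\alpha_s$ and in the quark velocity. Higher orders bring logarithms of $1-z$, and relative motion inside the baryon may spoil the equal-mass cancellation. We have not evaluated (15) numerically, so the curves at intermediate $z$ and the total probabilities for physical masses still require that quadrature. Equations (21), (28) and (33) provide exact tests for it.
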